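\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
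\newcommand{\define}[1]{\textsf{#1}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Witt}{W}

\title{Theta Functions, Pfister Forms and Unramified Cohomology\\ of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \'etale cohomology of an abelian variety is generated in degree one. We ask in which degrees the same is true of its mod $2$ unramified cohomology, and settle this for a very general principally polarised abelian variety of any dimension $g$: there are additional classes exactly in the degrees $3,\dots,g$. Moreover, the total dimension of the unramified cohomology is at least $4^g/3$, while the part coming from \'etale cohomology has dimension $\binom{2g+1}{g}$.

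In degree $g$ we give a canonical example. Each even theta divisor determines an unramified $g$-fold Pfister form, which is hyperbolic when the theta constant vanishes, and which in general is not even a sum of unramified forms of rank one if $g\geq 4$.

The proofs work in every characteristic different from $2$. They apply to any principally polarised abelian variety with a place of toric reduction and maximal Galois action on its $2$-torsion, and so also give examples over $\overline{\Q}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic different from $2$. All cohomology groups have coefficients in $\Z/2\Z$ unless we say otherwise. The unramified cohomology group $\HH^i_{\nr}(X)$ consists of the Galois cohomology classes of $k(X)$ that have no residue along any divisor of $X$. Restriction to the generic point defines a map
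\[
c^i\colon \HH^i(X)\longrightarrow \HH^i_{\nr}(X)
\]
from \'etale cohomology, and we call the classes in its image \define{topological}.

Every unramified class of degree at most $2$ is topological. In higher degrees the cokernel of $c^i$ records information about algebraic cycles that \'etale cohomology does not see. For instance, Bloch and Ogus \cite{BO} identify the cokernel of $c^3$ with the kernel of the cycle class map $\CH^2(X)/2\to \HH^4(X)$. Bloch and Esnault \cite{BE} used $p$-adic Hodge theory to show that such kernels can be nonzero.

Abelian varieties are a natural testing ground. Their \'etale cohomology is an exterior algebra on $\HH^1$, so the surjectivity of the maps $c^i$ would say that unramified cohomology is generated in degree one. For a very general principally polarised complex abelian variety of dimension $g$, the map $c^3$ is known not to be surjective: this is due to Totaro \cite{Tot16} for $g=3$, and for $g\geq 4$ it follows from the failure of the integral Hodge conjecture proved by Engel, de Gaay Fortman and Schreieder \cite{EGFS}. As far as we know, the question has remained open in all degrees $4\leq i\leq g$.

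The goal of this paper is to answer it in every degree and every dimension, by a single argument which is also valid over $\overline{\Q}$ and in positive characteristic.

\subsection{Statement of results}

Let $K$ be a field of characteristic different from $2$, and let $A_0$ be a principally polarised abelian variety of dimension $g$ over $K$. Consider the following two conditions.
\begin{enumerate}
\item[(H1)] The absolute Galois group of $K$ acts on $A_0[2]$ through the full group $\Sp_{2g}(\F_2)$.
\item[(H2)] There is a discrete valuation ring with fraction field $K$ and residue characteristic different from $2$ over which $A_0$ extends to a semi-abelian scheme whose special fibre is a torus.
\end{enumerate}
For the rest of this introduction, $A$ denotes the base change of such an $A_0$ to an algebraically closed field $k\supset K$. This includes very general principally polarised complex abelian varieties, their analogues in odd characteristic, and many Jacobians of curves over $\Q$; see Examples \ref{example: generic} and \ref{example: plane curves}.

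\begin{theorem}[Theorem \ref{theorem: degrees}]\label{theorem: intro degrees}
The map $c^i\colon \HH^i(A)\to \HH^i_{\nr}(A)$ is surjective if and only if $i\leq 2$ or $i>g$.
\end{theorem}

Our second result says that, for large $g$, the topological classes form only a small part of the unramified cohomology.

\begin{theorem}[Theorem \ref{theorem: dimensions}]\label{theorem: intro dimensions}
For $0\leq i\leq g$, the image of $c^i$ has dimension $\binom{2g}{i}-\binom{2g}{i-2}$. The topological classes therefore span a space of dimension $\binom{2g+1}{g}=O(4^g/\sqrt{g})$. On the other hand,
\[
\sum_{i=0}^g \dim \HH^i_{\nr}(A)\ \geq\ \sum_{s\geq 0}\binom{2g+1}{g-3s}\ \geq\ \frac{4^g}{3}.
\]
\end{theorem}

The classes used in these two theorems are invariants of diagonal quadratic forms built from line bundles of order $2$. Our third result provides a class of a different kind in top degree. We call a symmetric theta divisor \define{even} if its multiplicity at the origin is even.

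\begin{theorem}[Propositions \ref{proposition: theta form exists} and \ref{proposition: theta form properties}, Theorem \ref{theorem: theta}]\label{theorem: intro theta}
Every even theta divisor $\Theta$ on a principally polarised abelian variety of dimension $g$ over $k$ determines an unramified $g$-fold Pfister form $\pi_\Theta$ over the function field, and hence an unramified symbol $e_\Theta$ of degree $g$. If $0\in\Theta$ then $e_\Theta=0$. On the abelian variety $A$, the following hold for every even $\Theta$.
\begin{enumerate}
\item The class $e_\Theta$ is nonzero.
\item If $g\geq 3$, then $e_\Theta$ is not topological.
\item If $g\geq 4$, then $\pi_\Theta$ is not Witt equivalent to an orthogonal sum of unramified forms of rank one.
\end{enumerate}
\end{theorem}

By the work of Voevodsky \cite{Voe}, the map from motivic cohomology $\HH^n_{\mathcal M}(X,\Z/2(j))$ to $\HH^n(X)$ is injective for $n\leq j+1$. Theorem \ref{theorem: intro degrees} and Proposition \ref{proposition: motivic} show that on $A$ this range cannot be enlarged in any weight between $2$ and $g-1$.

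\begin{corollary}
For $2\leq j\leq g-1$, the map $\HH^{j+2}_{\mathcal M}(A,\Z/2(j))\to \HH^{j+2}(A)$ is not injective. In particular, if $g\geq 3$ then the cycle class map $\CH^2(A)/2\to \HH^4(A)$ is not injective.
\end{corollary}

\subsection{Relation to other works}

The earlier results of which we are aware concern degree $3$, or varieties that are products.
\begin{itemize}
\item Schoen \cite{Schoen}, Rosenschon--Srinivas \cite{RS} and Totaro \cite{Tot16} found abelian threefolds with infinite $\CH^2/\ell$, building on \cite{BE}. Totaro treats the very general principally polarised threefold and all primes $\ell$. For $g=3$ and $A$ very general over $\C$, his theorem is stronger than Theorem \ref{theorem: intro degrees}.
\item Scavia \cite{Scavia} proved a similar result over $\overline{\Q}$, for the cube of an elliptic curve and almost all $\ell$. Diaz \cite{Diaz} studied nondivisible cycles on products of very general abelian varieties.
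\item For very general complex $A$ with $g\geq 4$, the class $[\Theta]^2/2$ is not algebraic \cite{EGFS}. It follows that $\Theta^2$ is a nonzero element in the kernel of $\CH^2(A)/2\to\HH^4(A)$, which gives the case $i=3$ of Theorem \ref{theorem: intro degrees} for such $A$. See \cite{ES} for further divisibility results in this setting.
\end{itemize}
What is new here is the range $4\leq i\leq g$, the lower bound of Theorem \ref{theorem: intro dimensions}, the form $\pi_\Theta$, and the replacement of `very general' by the conditions (H1) and (H2).

Several ingredients of the proof have a history. Detecting unramified classes by letting an abelian variety degenerate to a torus goes back to Gabber's appendix to \cite{CT02}, which deals with products of elliptic curves. The combination of a degeneration with a monodromy argument is used in \cite{BE,Tot16}. Esnault, Kahn, Levine and Viehweg \cite{EKLV} related the failure of the Arason invariant of a quadratic bundle to be topological to cycles modulo $2$. The technique of pushing out the torsor $[2]\colon A\to A$ to a reductive group, and of following it over a semi-abelian model, appears in Laga \cite[\S6.2]{Laga}; for the Jacobians and groups considered there, the resulting torsors are Zariski locally trivial. That $\pi_\Theta$ is a Pfister form rests on a theorem of Becher \cite{Becher}. Finally, linear relations between Lagrangian subspaces over $\F_2$ have been studied in finite geometry, see \cite{BB,CSX,Li}. We prove the facts that we need about them directly.

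\subsection{Method of proof}

Write $F=k(A)$ and $V=A[2]$. Kummer theory for the map $[2]\colon A\to A$ attaches a square class $f_v$ of $F$ to every $v\in V$, and these generate the topological classes.

At a place of toric reduction, the $2$-torsion of the torus is a Lagrangian subspace $L\subset V$. Such a place gives rise to an extension of $F$ whose Witt ring is the group ring $\F_2[V/L]$, and in which $\langle f_v\rangle$ becomes the class of $v$. By (H1), every Lagrangian occurs in this way. In particular, a class in $\HH^g(F)$ has a `residue' in $\F_2$ at every Lagrangian $L$.

The residues of topological classes satisfy linear relations. The one that we use comes from the following observation. If $q$ is a split quadratic form on $V$ and $\cS$ is one of the two rulings of its quadric, then
\begin{equation}\label{equation: intro identity}
\sum_{L\in \cS}\one_L=1+q
\end{equation}
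as functions $V\to\F_2$. Each term on the left is a polynomial of degree $g$, but the sum has degree $2$. For $g\geq 3$, this drop in degree forces the residues of a topological class to sum to zero over $\cS$. The form $\pi_\Theta$, which is a twist of the quadratic form in Riemann's addition formula, has residue $1$ at every member of a suitable ruling. Since a ruling has odd cardinality, $e_\Theta$ is not topological. Variations on this argument give the other results.

\subsection{What is not proved}

We obtain lower bounds for the groups $\HH^i_{\nr}(A)$, but we do not compute them. In particular, we do not decide whether $\HH^g_{\nr}(A)$ is infinite for very general $A$ of arbitrary dimension $g$, as it is for $g=3$. Our constructions use quadratic forms and give no information for odd primes.

\subsection{Organisation}

In \S\ref{section: background} we state the results on quadratic forms and theta functions that we use. In \S\ref{section: theta form} we construct the form $\pi_\Theta$. In \S\ref{section: degenerations} we define the residues and compute those of $\pi_\Theta$. The combinatorics of Lagrangians is the subject of \S\ref{section: lagrangians}, and the main theorems are proved in \S\ref{section: proofs}.

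\subsection{Notation}

Throughout, $k$ is an algebraically closed field of characteristic different from $2$. From \S\ref{subsection: theta functions} onwards, $A$ is an arbitrary principally polarised abelian variety of dimension $g\geq 1$ over $k$, with function field $F$. We write $V=A[2](k)$ and $\langle\cdot,\cdot\rangle\colon V\times V\to\F_2$ for the Weil pairing. A \define{Lagrangian} is an isotropic subspace of $V$ of dimension $g$.

We write $[v]$ for the basis element of the group ring $\F_2[V]$ indexed by $v$, and $\fa\subset\F_2[V]$ for the augmentation ideal. The indicator function of a subset $S\subset V$ is $\one_S\colon V\to\F_2$. For $R=\sum R_v[v]\in\F_2[V]$ and a function $P\colon V\to\F_2$, we put
\[
(R,P)=\sum_{v\in V}R_vP(v).
\]
The binomial coefficient $\binom{n}{m}$ is zero unless $0\leq m\leq n$.

\section{Background}\label{section: background}

\subsection{Witt rings and Galois cohomology}

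Let $E$ be a field containing $k$. We write $\Witt(E)$ for its Witt ring and $I(E)$ for the ideal of forms of even rank. Since $-1$ is a square, $\Witt(E)$ is an $\F_2$-algebra. An \define{$n$-fold Pfister form} is a form $\langle 1,t_1\rangle\otimes\cdots\otimes\langle 1,t_n\rangle$ with $t_j\in E^\times$. An isotropic Pfister form is hyperbolic, and a form which represents $1$ and is similar to a Pfister form is isometric to it \cite[\S6]{EKM}.

\begin{theorem}[\cite{Voe}, \cite{OVV}]\label{theorem: milnor}
For every $n\geq0$ there is an isomorphism $e_n\colon I^n(E)/I^{n+1}(E)\to \HH^n(E)$ sending $\langle 1,t_1\rangle\otimes\cdots\otimes\langle 1,t_n\rangle$ to the symbol $(t_1)\cup\cdots\cup(t_n)$. Moreover, $\HH^n(E,\Z/2^m)$ is generated by symbols for all $m$.
\end{theorem}

We have used the roots of unity in $k$ to omit Tate twists. If $E$ has transcendence degree $g$ over $k$, then every quadratic form of rank greater than $2^g$ is isotropic by the Tsen--Lang theorem. Hence $I^{g+1}(E)=0$, and $\HH^n(E)=0$ for $n>g$.

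\subsection{Unramified classes}

Let $X$ be a smooth projective variety over $k$. We say that an element of $\Witt(k(X))$ is \define{unramified} if it lies in the image of $\Witt(\O_{X,x})$ for every point $x$ of codimension one. The unramified elements form a subring.

\begin{lemma}\label{lemma: unramified invariants}
If $\varphi\in I^n(k(X))$ is unramified, then $e_n(\varphi)\in\HH^n_{\nr}(X)$.
\end{lemma}
\begin{proof}
The second residue homomorphism at $x$ kills $\Witt(\O_{X,x})$ and maps $I^n(k(X))$ to $I^{n-1}(k(x))$ \cite[\S19]{EKM}. On graded pieces it agrees with the residue map in Galois cohomology, as one checks on Pfister forms.
\end{proof}

\begin{proposition}\label{proposition: motivic}
The map $c^i$ is bijective for $i\leq 1$ and surjective for $i=2$. For $i\geq 3$, its cokernel is isomorphic to the kernel of $\HH^{i+1}_{\mathcal M}(X,\Z/2(i-1))\to\HH^{i+1}(X)$.
\end{proposition}
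\begin{proof}
For the first sentence, see \cite[\S4.2]{CT95}. The results of Voevodsky and Bloch--Ogus give an exact sequence
\[
\HH^i(X)\to\HH^i_{\nr}(X)\to\HH^{i+1}_{\mathcal M}(X,\Z/2(i-1))\to\HH^{i+1}_{\mathcal M}(X,\Z/2(i)),
\]
whose last term injects into $\HH^{i+1}(X)$; see \cite[\S1]{Tot03}.
\end{proof}

\subsection{Algebras with involution}

An orthogonal involution on a split central simple algebra is adjoint to a quadratic form, which is unique up to similarity. This form is isotropic if and only if $\sigma(x)x=0$ for some nonzero element $x$ of the algebra, where $\sigma$ denotes the involution \cite[\S6.A]{KMRT}. We will use the following theorem, previously known as the Pfister factor conjecture.

\begin{theorem}[Becher \cite{Becher}]\label{theorem: becher}
Let $(D,\sigma)$ be a tensor product of $n$ quaternion algebras with involution of the first kind over a field of characteristic different from $2$. If $D$ is split and $\sigma$ is orthogonal, then $\sigma$ is adjoint to an $n$-fold Pfister form.
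\end{theorem}

\subsection{Second order theta functions}\label{subsection: theta functions}

The facts in this paragraph can be found in \cite[\S\S1--3]{Mumford}. The polarisation of $A$ is represented by $4^g$ symmetric effective divisors, of which $2^{g-1}(2^g+1)$ are even. Fix an even one, say $\Theta$, and put
\[
\cL=\O_A(\Theta),\qquad W=\HH^0(A,\cL^2)^\vee.
\]
The space $W$ has dimension $2^g$, and $|2\Theta|$ defines a morphism $\kappa$ from $A$ to the space $\P(W)$ of lines in $W$. Translations define an irreducible projective representation of $V$ on $W$, for which $\kappa$ is equivariant. Lifts of $v,v'\in V$ to $\GL(W)$ have commutator $(-1)^{\langle v,v'\rangle}$. Finally, if $\xi\colon A\times A\to A\times A$ is the map $(x,y)\mapsto(x+y,x-y)$, then $\xi^*(\cL\boxtimes\cL)\simeq\cL^2\boxtimes\cL^2$.

Let $\theta$ be a nonzero section of $\cL$. By the last fact, $\xi^*(\theta\boxtimes\theta)$ is an element of $\HH^0(A,\cL^2)^{\otimes 2}$, that is, a nonzero bilinear form $B$ on $W$. It is well defined up to a scalar, and
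\begin{equation}\label{equation: addition formula}
B(\kappa(x),\kappa(y))=0\quad\Longleftrightarrow\quad x+y\in\Theta\ \text{ or }\ x-y\in\Theta.
\end{equation}

\begin{lemma}\label{lemma: B symmetric}
The form $B$ is symmetric and nondegenerate, and $V$ preserves it up to scalars.
\end{lemma}
\begin{proof}
The map $\xi$ is invariant under simultaneous translation of $x$ and $y$ by an element of $V$. So the divisor of $B$ on $A\times A$ is invariant too, and $V$ preserves $B$ up to scalars. The left kernel of $B$ is then a proper $V$-stable subspace of $W$, hence zero.

Since $\Theta$ is symmetric, the divisor of $B$ is also invariant under exchanging the two factors, so $B$ is symmetric or alternating. The exchange acts trivially on the restriction of $\cL^2\boxtimes\cL^2$ to the diagonal, and by $-1$ on the normal bundle of the diagonal. It therefore multiplies $B$ by $(-1)^m$, where $m$ is the order of vanishing of $B$ along the diagonal. This order is the multiplicity of $\Theta$ at $0$, which is even.
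\end{proof}

By Lemma \ref{lemma: B symmetric}, every $v\in V$ lifts to an isometry $T_v$ of $(W,B)$, unique up to sign. Define $q=q_\Theta\colon V\to\F_2$ by
\[
T_v^2=(-1)^{q(v)}.
\]
The commutator formula shows that $q$ is a quadratic form whose polar form is the Weil pairing.

\begin{lemma}\label{lemma: q split}
There is a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $V$ such that $q\left(\sum x_ja_j+y_jb_j\right)=\sum x_jy_j$.
\end{lemma}
\begin{proof}
The $4^g$ operators $T_v$ span $\End(W)$ by irreducibility, so they form a basis. The involution $\sigma$ adjoint to $B$ satisfies $\sigma(T_v)=T_v^{-1}=(-1)^{q(v)}T_v$. As $B$ is symmetric, the fixed space of $\sigma$ has dimension $2^{g-1}(2^g+1)$. Thus $q$ has $2^{g-1}(2^g+1)$ zeros, which means that its Arf invariant is zero.
\end{proof}

\section{The theta form}\label{section: theta form}

We keep the notation of \S\ref{subsection: theta functions}. No genericity assumption is made in this section.

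\subsection{Kummer classes}

Let $F'/F$ be the extension of function fields given by $[2]\colon A\to A$. It is Galois with group $V$. For $v\in V$, choose $\alpha_v\in F'^\times$ such that
\[
t(\alpha_v)=(-1)^{\langle t,v\rangle}\alpha_v\qquad\text{for all }t\in V,
\]
and put $f_v=\alpha_v^2\in F^\times$. The map $v\mapsto f_v$ is a homomorphism modulo squares, so we obtain a ring homomorphism
\[
w\colon \F_2[V]\to\Witt(F),\qquad [v]\mapsto\langle f_v\rangle .
\]

\begin{lemma}\label{lemma: topological classes}
The unramified forms of rank one over $F$ are the forms $\langle f_v\rangle$. The image of $c^i$ is $e_i(w(\fa^i))$.
\end{lemma}
\begin{proof}
The \'etale double covers of $A$ are classified by $\Hom(V,\Z/2\Z)$, so the image of $c^1$ consists of the classes $(f_v)$. Since $c^1$ is bijective, the first claim follows. The second holds because $\HH^*(A)$ is generated by $\HH^1(A)$, and $\fa^i/\fa^{i+1}$ is spanned by the products $(1+[v_1])\cdots(1+[v_i])$.
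\end{proof}

In particular, every element in the image of $w$ is unramified.

\subsection{The construction}

Let $t\in V$ act on $\End(W)\otimes_kF'$ by conjugation by $T_t$ on the first factor and by the Galois action on the second. This action commutes with $\sigma$. By Galois descent,
\[
D=(\End(W)\otimes_kF')^V
\]
is a central simple $F$-algebra of degree $2^g$, and $\sigma$ restricts to an orthogonal involution of $D$.

\begin{proposition}\label{proposition: theta form exists}
The algebra $D$ is split, and $\sigma$ is adjoint to a unique $g$-fold Pfister form $\pi_\Theta$. Moreover, for the basis of Lemma \ref{lemma: q split} we have
\begin{equation}\label{equation: symbol relation}
\sum_{j=1}^g(f_{a_j})\cup(f_{b_j})=0\qquad\text{in }\HH^2(F).
\end{equation}
\end{proposition}
\begin{proof}
The value of $\kappa$ at the generic point $\Spec F'\to A$ is a line $\ell\subset W\otimes_kF'$. The equivariance of $\kappa$ says that $t(\ell)=T_t\ell$ for all $t\in V$. Since $T_t^2$ is a scalar, the right ideal of endomorphisms with image in $\ell$ is $V$-stable. It descends to a right ideal $\mathfrak r\subset D$ of dimension $2^g$, so $D$ is split.

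The elements $\alpha_vT_v$ are $V$-invariant and form an $F$-basis of $D$. Let $Q_j$ be the subalgebra generated by $\alpha_{a_j}T_{a_j}$ and $\alpha_{b_j}T_{b_j}$. These two elements anticommute, have squares $f_{a_j}$ and $f_{b_j}$, and are fixed by $\sigma$. Hence $Q_j$ is the quaternion algebra $(f_{a_j},f_{b_j})$ and is stable under $\sigma$. The algebras $Q_j$ commute with each other, so
\[
(D,\sigma)\simeq\bigotimes_{j=1}^g(Q_j,\sigma|_{Q_j}).
\]
Taking Brauer classes gives \eqref{equation: symbol relation}, and Theorem \ref{theorem: becher} gives the form $\pi_\Theta$. It is unique because similar Pfister forms are isometric.
\end{proof}

\begin{definition}
We call $\pi_\Theta$ the \define{theta form} of $\Theta$, and put $e_\Theta=e_g(\pi_\Theta)\in\HH^g(F)$.
\end{definition}

\subsection{Basic properties}

\begin{proposition}\label{proposition: theta form properties}
The form $\pi_\Theta$ is unramified, and $e_\Theta\in\HH^g_{\nr}(A)$. If $0\in\Theta$, then $\pi_\Theta$ is hyperbolic.
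\end{proposition}
\begin{proof}
Let $\O$ be the local ring of $A$ at a point of codimension one. Since $[2]$ is a $V$-torsor over all of $A$, the descent defining $(D,\sigma)$ can be carried out over $\O$, and yields an Azumaya $\O$-algebra with involution. The Brauer group of $\O$ injects into that of $F$, so this algebra is a matrix algebra. By the Skolem--Noether theorem, its involution is adjoint to a unimodular symmetric bilinear form $\varphi$ over $\O$. After scaling by a unit, we may assume that $\varphi$ represents $1$. Then $\varphi_F$ represents $1$ and is similar to $\pi_\Theta$, so the two are isometric. Thus $\pi_\Theta$ is unramified, and so is $e_\Theta$ by Lemma \ref{lemma: unramified invariants}.

Suppose that $0\in\Theta$. Taking $x=y$ in \eqref{equation: addition formula} shows that $\kappa(A)$ lies on the quadric defined by $B$. So the line $\ell$ in the proof of Proposition \ref{proposition: theta form exists} is isotropic, and $\sigma(x)x=0$ for all $x\in\mathfrak r$. Hence $\pi_\Theta$ is isotropic, and therefore hyperbolic.
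\end{proof}

\section{Toric degenerations}\label{section: degenerations}

\subsection{Fully degenerate abelian varieties}

We first isolate the consequence of (H1) and (H2) that we need.

\begin{definition}\label{definition: toric}
A Lagrangian $L\subset V$ is \define{toric} if there exist
\begin{itemize}
\item a valuation ring $\O$ with fraction field $k$ and residue characteristic different from $2$, and
\item a semi-abelian scheme $\cA$ over $\O$ with generic fibre $A$, whose special fibre is a torus,
\end{itemize}
such that $L=\cA(\O)[2]$. We say that $A$ is \define{fully degenerate} if every Lagrangian is toric.
\end{definition}

Since $k$ is algebraically closed, such a ring $\O$ is henselian, with algebraically closed residue field and divisible value group. Multiplication by $2$ on $\cA$ is \'etale, so reduction identifies $\cA(\O)[2]$ with the subgroup $\mu_2^g$ of the special fibre $\G_m^g$.

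\begin{lemma}\label{lemma: H1 H2}
If $A$ is the base change to $k$ of an abelian variety $A_0/K$ satisfying \textup{(H1)} and \textup{(H2)}, then $A$ is fully degenerate.
\end{lemma}
\begin{proof}
Extend the valuation in (H2) to $k$, with valuation ring $\O$, and let $\cA$ be the base change to $\O$ of the semi-abelian model. The subgroup $L=\cA(\O)[2]$ has order $2^g$. It is isotropic by Grothendieck's orthogonality theorem \cite[Expos\'e IX, \S2]{SGA7}, so it is a toric Lagrangian. For $s\in\Aut(k/K)$, replacing $\O$ by $s(\O)$ shows that $s(L)$ is toric as well. By (H1), the group $\Aut(k/K)$ surjects onto $\Sp(V)$, which acts transitively on the Lagrangians.
\end{proof}

\begin{example}\label{example: generic}
Fix a characteristic different from $2$ and an odd prime $N$ invertible in it. Let $K$ be the function field of the moduli scheme of principally polarised abelian $g$-folds with symplectic level $N$ structure, over the $N$-th cyclotomic extension of the prime field. Let $A_0/K$ be the universal abelian variety. Condition (H1) holds because the moduli scheme of level $2N$ is geometrically irreducible. A toroidal compactification carries a semi-abelian scheme whose fibre at some boundary point is a torus, and any discrete valuation centred at that point satisfies (H2). For both facts, see \cite[Chapter IV]{FC}. In particular, a very general principally polarised complex abelian variety is fully degenerate.
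\end{example}

\begin{example}\label{example: plane curves}
Let $d\geq4$ be even and let $p>d$ be a prime. Choose $d$ lines in $\P^2_{\F_p}$, no three of which are concurrent. Consider the smooth plane curves over $\Q$ given by an integral form of degree $d$ whose reduction modulo $p$ defines the union of these lines. Their Jacobians satisfy (H2) at $p$ \cite[\S9.2, Example 8 and \S9.4, Theorem 1]{BLR}. The universal family of smooth plane curves of even degree has full symplectic monodromy \cite{Beauville}. By Hilbert's irreducibility theorem, (H1) therefore holds for all such forms outside a thin set. This gives fully degenerate abelian varieties over $\overline{\Q}$ of dimension $(d-1)(d-2)/2$.
\end{example}

\subsection{Residues}

Let $L$ be a Lagrangian. The Weil pairing identifies $V/L$ with the character group of $L$.

\begin{proposition}\label{proposition: the field E}
Suppose that $L$ is toric. Then there are a field extension $E/F$ and a Galois extension $E'/E$ with group $L$ which have the following properties.
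\begin{enumerate}
\item The inclusion $F\subset E$ extends to an $L$-equivariant embedding $F'\to E'$.
\item The map $v\mapsto f_v$ induces an isomorphism $V/L\to E^\times/E^{\times2}$.
\item The map $[v]\mapsto\langle f_v\rangle$ induces an isomorphism $\F_2[V/L]\to\Witt(E)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\O$ and $\cA$ be as in Definition \ref{definition: toric}. Write $\nu$ for the valuation, $\Delta$ for its value group and $k_0$ for its residue field. Extend $\nu$ to the rational function field $k(z_1,\dots,z_g)$ by
\[
\sum_m \lambda_mz^m\ \longmapsto\ \min_{\lambda_m\neq0}\,(\nu(\lambda_m),m)\in\Delta\times\Z^g,
\]
where the target is ordered lexicographically. The residue field is still $k_0$. Let $E$ be the henselisation of this valued field.

Every unit of $E$ is a square by Hensel's lemma, and $\Delta$ is divisible. So the valuation identifies $E^\times/E^{\times2}$ with $(\Z/2\Z)^g$, with basis $z_1,\dots,z_g$. A diagonal form whose entries lie in distinct square classes is anisotropic, because its nonzero terms have distinct valuations. Since $\langle t,t\rangle$ is hyperbolic for every $t$, it follows that
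\begin{equation}\label{equation: Witt ring of E}
\Witt(E)=\F_2[E^\times/E^{\times2}].
\end{equation}

Next we embed $F$ in $E$. Let $\O_E\subset E$ be the ring of the coarser valuation with values in $\Delta$. It is henselian and dominates $\O$. Its residue field $k_1$ contains the rational function field $k_0(z_1,\dots,z_g)$, and the $z_j$ are independent modulo squares in $k_1$. Identify the special fibre of $\cA$ with $\G_m^g$. As $\cA$ is smooth, the point $(z_1,\dots,z_g)\in\G_m^g(k_1)$ lifts to a point $x\in\cA(\O_E)$. Regular functions on $\cA$ near the generic point of the special fibre, evaluated at $x$, provide $g$ elements of $\O_E$ whose residues are algebraically independent over $k_0$. These elements are algebraically independent over $k$. Hence $x\colon\Spec E\to A$ maps to the generic point, and defines an embedding $F\subset E$.

Put $E'=E(\sqrt{z_1},\dots,\sqrt{z_g})$ and $\O_{E'}=\O_E[\sqrt{z_1},\dots,\sqrt{z_g}]$. The latter is a henselian local ring, and $\Gal(E'/E)=\mu_2^g$. Since $[2]\colon\cA\to\cA$ is \'etale, there is a unique point $y\in\cA(\O_{E'})$ with $2y=x$ and with reduction $(\sqrt{z_1},\dots,\sqrt{z_g})$. For $s\in\mu_2^g$, the difference $s(y)-y$ is a $2$-torsion point with reduction $s$. It is therefore the element of $L$ that lifts $s$. So $s\mapsto s(y)-y$ identifies $\Gal(E'/E)$ with $L$, and evaluation at $y$ is an $L$-equivariant embedding $F'\to E'$. This proves Part 1.

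By Part 1, the element $\alpha_v\in E'$ transforms under $L$ by the character $(-1)^{\langle\cdot,v\rangle}$. As $E'$ is the maximal multiquadratic extension of $E$, Part 2 follows from Kummer theory. Part 3 follows from Part 2 and \eqref{equation: Witt ring of E}.
\end{proof}

Assume now that $A$ is fully degenerate, and fix such a field $E=E_L$ for every Lagrangian $L$. For every isotropic subspace $U\subset V$, fix a Lagrangian $L\supset U$. Then $L\subset U^\perp$, and we obtain a ring homomorphism
\[
r_U\colon\Witt(F)\to\Witt(E_L)=\F_2[V/L]\to\F_2[V/U^\perp].
\]

\begin{definition}
The \define{residue} $\rho_U(\varphi)\in\F_2$ of $\varphi\in\Witt(F)$ is the coefficient of $[0]$ in $r_U(\varphi)$.
\end{definition}

\begin{lemma}\label{lemma: residues}
Let $U\subset V$ be an isotropic subspace of dimension $i$.
\begin{enumerate}
\item The map $\rho_U$ is additive and vanishes on $I^{i+1}(F)$.
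\item For $R\in\F_2[V]$ and $v\in V$, we have $\rho_U(w([v]R))=(R,\one_{v+U^\perp})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homomorphism $r_U$ maps $I(F)$ into the augmentation ideal of $\F_2[V/U^\perp]$. This ring is isomorphic to $\F_2[t_1,\dots,t_i]/(t_1^2,\dots,t_i^2)$, so the $(i+1)$-th power of its augmentation ideal is zero. This gives Part 1. Part 2 holds because $r_U\circ w$ is the projection $\F_2[V]\to\F_2[V/U^\perp]$.
\end{proof}

\subsection{Residues of the theta form}

\begin{proposition}\label{proposition: residues of theta form}
Suppose that $A$ is fully degenerate. Let $\Theta$ be an even theta divisor and $L$ a Lagrangian. Then $\rho_L(\pi_\Theta)=1$ if $q_\Theta$ vanishes on $L$, and $\rho_L(\pi_\Theta)=0$ otherwise.
\end{proposition}
\begin{proof}
Let $E'/E$ be as in Proposition \ref{proposition: the field E}. By Part 1 of that proposition, $D\otimes_FE=(\End(W)\otimes_kE')^L$.

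The operators $T_l$ with $l\in L$ commute. Rescaling those indexed by a basis of $L$ so that they have square $1$, we lift the projective action of $L$ on $W$ to a linear action. An element $l$ then acts by $\lambda_lT_l$, where $\lambda_l^2=(-1)^{q(l)}$. Therefore $L$ multiplies $B$ by the character
\[
\chi_0(l)=(-1)^{q(l)}.
\]
For $l\neq0$ the operator $T_l$ has trace zero, since it is conjugate to its negative. So $W$ is the regular representation of $L$, and has a basis of eigenvectors $u_\chi$ indexed by the characters $\chi$ of $L$. As $B$ is nondegenerate, we have $B(u_\chi,u_{\chi'})\neq0$ if and only if $\chi\chi'=\chi_0$.

For every $\chi$, choose $\beta_\chi\in E'^\times$ on which $L$ acts by $\chi$. The $E$-vector space $M=(W\otimes_kE')^L$ has basis $\beta_\chi u_\chi$, and $D\otimes_FE=\End_E(M)$. The restriction $\varphi$ of $\beta_{\chi_0}B$ to $M$ takes values in $E$, and $\sigma$ is its adjoint involution. Hence $\pi_\Theta$ is similar to $\varphi$ over $E$.

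If $\chi_0\neq1$, then $\varphi$ is an orthogonal sum of hyperbolic planes, indexed by the pairs $\{\chi,\chi\chi_0\}$, and $r_L(\pi_\Theta)=0$. If $\chi_0=1$, then $\varphi$ is similar to the diagonal form with entries $\beta_\chi^2$. These entries represent every square class of $E$ exactly once, a property which is preserved by scaling. In this case $r_L(\pi_\Theta)=\sum_{v\in V/L}[v]$.
\end{proof}

\section{Lagrangians over \texorpdfstring{$\F_2$}{F2}}\label{section: lagrangians}

In this section $V$ can be any symplectic space of dimension $2g$ over $\F_2$. We fix a symplectic basis $a_1,b_1,\dots,a_g,b_g$, with coordinates $x_1,y_1,\dots,x_g,y_g$.

Every function $V\to\F_2$ is uniquely a sum of squarefree monomials in these coordinates. Let $\Pol_i$ be the space of functions of degree at most $i$. Under the pairing $(R,P)$, multiplication by $1+[v]$ is adjoint to the difference operator
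\[
(\partial_vP)(u)=P(u+v)+P(u).
\]
It follows that $\Pol_i$ is the annihilator of $\fa^{i+1}$. In particular, $\fa^i/\fa^{i+1}$ is dual to $\Pol_i/\Pol_{i-1}$.

\begin{definition}
For $0\leq i\leq g$, let $\cR_i=\cR_i(V)$ be the span of the functions $\one_{v+U^\perp}$, where $v\in V$ and $U$ is isotropic of dimension at most $i$.
\end{definition}

We have $\cR_i\subset\Pol_i$, and $\cR_i$ contains every polynomial in $i$ pairwise orthogonal linear forms. If $V=V'\oplus V''$ is an orthogonal decomposition, then
\begin{equation}\label{equation: products}
\cR_i(V')\cdot\cR_j(V'')\subset\cR_{i+j}(V).
\end{equation}

\subsection{Summing over a ruling}

Let $q=\sum x_jy_j$. The Lagrangians on which $q$ vanishes fall into two families, called \define{rulings}. Two of them belong to the same ruling if and only if their intersection has even codimension in each. A ruling has $\prod_{j=1}^{g-1}(2^j+1)$ members, which is an odd number.

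\begin{lemma}\label{lemma: ruling}
If $g\geq2$ and $\cS$ is a ruling of $q$, then $\sum_{L\in\cS}\one_L=1+q$.
\end{lemma}
\begin{proof}
A vector $v$ with $q(v)=1$ lies in no member of $\cS$, and the zero vector lies in all of them. If $v\neq0$ and $q(v)=0$, then $L\mapsto L/\F_2v$ is a bijection between the members of $\cS$ containing $v$ and one ruling of $v^\perp/\F_2v$. So every zero of $q$ lies in an odd number of members of $\cS$.
\end{proof}

Suppose that $g\geq3$. Put $q_3=x_1y_1+x_2y_2+x_3y_3$, and let $\cS_3$ be a ruling of $q_3$ on the span of $a_1,b_1,\dots,a_3,b_3$. Applying Lemma \ref{lemma: ruling} to this subspace, and taking orthogonal complements in $V$, we get
\begin{equation}\label{equation: ruling in rank three}
\sum_{U\in\cS_3}\one_{U^\perp}=1+q_3.
\end{equation}

\begin{lemma}\label{lemma: quadratic functions}
For $m\neq n$, we have $x_my_m+x_ny_n\in\cR_2$. If $g\geq3$, then $\Pol_2\subset\cR_3$.
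\end{lemma}
\begin{proof}
In the identity
\[
x_my_m+x_ny_n=(x_m+x_n)(y_m+y_n)+x_my_n+x_ny_m,
\]
each term on the right is a product of two orthogonal linear forms. This proves the first claim.

Every squarefree monomial of degree at most $2$, other than the $x_ny_n$, lies in $\cR_2$. By \eqref{equation: ruling in rank three} we have $q_3\in\cR_3$, so $x_1y_1=q_3+(x_2y_2+x_3y_3)\in\cR_3$. The first claim now shows that $x_ny_n\in\cR_3$ for all $n$.
\end{proof}

\subsection{Counting leading monomials}

\begin{proposition}\label{proposition: counting}
\begin{enumerate}
\item For $0\leq i\leq g$, the image of $\cR_i$ in $\Pol_i/\Pol_{i-1}$ has dimension at least $\binom{2g}{i}-\binom{2g}{i-2}$.
\item We have $\dim\cR_g\geq\sum_{s\geq0}\binom{2g+1}{g-3s}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Order the monomials lexicographically, with $x_1<y_1<\dots<x_g<y_g$. We will construct elements with distinct leading monomials.

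Write a squarefree monomial as $\mu=\mu_1\cdots\mu_g$ with $\mu_n\in\{1,x_n,y_n,x_ny_n\}$. Call the index $n$ \emph{opening} if $\mu_n=1$, and \emph{closing} if $\mu_n=x_ny_n$. Match opening indices with later closing indices, in the way that brackets are matched. Equivalently, attach to $\mu$ the path starting at $0$ whose $n$-th step is $+1$ if $n$ is opening, $-1$ if $n$ is closing, and $0$ otherwise. This path ends at height $h=g-\deg\mu$. If its minimum is $-s$, then there are $s$ unmatched closing indices and $h+s$ unmatched opening indices.

Suppose that $h\geq s$. We can then assign two unmatched opening indices to each unmatched closing index, using none of them twice. This partitions $\{1,\dots,g\}$ into three kinds of blocks. To each block we attach a function on the corresponding symplectic subspace of $V$:
\begin{itemize}
\item for a matched pair $m<n$, the function $x_my_m+x_ny_n$, which lies in $\cR_2$;
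\item for an unmatched closing index $n$ with its two companions, the function $x_ny_n$, which lies in $\cR_3$;
\item for any other index $n$, the function $\mu_n$, which lies in $\cR_{\deg\mu_n}$.
\end{itemize}
Here we have used Lemma \ref{lemma: quadratic functions} in each block. Let $P_\mu$ be the product of these functions. It is homogeneous with leading monomial $\mu$, and it lies in $\cR_g$ by \eqref{equation: products}. If $s=0$, then it even lies in $\cR_{\deg\mu}$.

It remains to count. The number of monomials whose path ends at height $h$ is the coefficient of $t^h$ in $(t+2+t^{-1})^g$, namely $\binom{2g}{g+h}$. By the reflection principle, for $h,r\geq0$ the number of these whose path has minimum at least $-r$ is
\[
\binom{2g}{g+h}-\binom{2g}{g+h+2r+2}.
\]
Taking $r=0$ and $h=g-i$ proves Part 1. Taking $r=h$ and summing over $h$ gives
\[
\dim\cR_g\ \geq\ \sum_{h\geq0}\left(\binom{2g}{g+h}-\binom{2g}{g+3h+2}\right)
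=\sum_{s\geq0}\left(\binom{2g}{g+3s}+\binom{2g}{g+3s+1}\right)
=\sum_{s\geq0}\binom{2g+1}{g-3s},
\]
which is Part 2.
\end{proof}

\section{The unramified cohomology of a fully degenerate abelian variety}\label{section: proofs}

In this section we assume that $A$ is fully degenerate. By Lemma \ref{lemma: H1 H2}, this covers the abelian varieties considered in the introduction.

\begin{lemma}\label{lemma: annihilation}
Let $0\leq i\leq g$ and $R\in\F_2[V]$. If $w(R)\in I^{i+1}(F)$, then $(R,P)=0$ for all $P\in\cR_i$.
\end{lemma}
\begin{proof}
Let $U$ be isotropic of dimension at most $i$ and let $v\in V$. Then $w([v]R)\in I^{i+1}(F)$, so $(R,\one_{v+U^\perp})=0$ by Lemma \ref{lemma: residues}.
\end{proof}

\subsection{A class in each degree}

\begin{theorem}\label{theorem: degrees}
The map $c^i\colon\HH^i(A)\to\HH^i_{\nr}(A)$ is surjective if and only if $i\leq2$ or $i>g$.
\end{theorem}
\begin{proof}
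For $i\leq2$, use Proposition \ref{proposition: motivic}. For $i>g$, the target is zero. So let $3\leq i\leq g$.

Choose an even theta divisor and a basis of $V$ as in Lemma \ref{lemma: q split}, and put
\[
\Psi=\sum_{j=1}^g(1+[a_j])(1+[b_j]),\qquad \Psi_i=\Psi\cdot\prod_{j=4}^i(1+[b_j]).
\]
By \eqref{equation: symbol relation} we have $e_2(w(\Psi))=0$, so $w(\Psi)\in I^3(F)$ and $w(\Psi_i)\in I^i(F)$. By Lemma \ref{lemma: unramified invariants}, the class $e_i(w(\Psi_i))$ is unramified. We show that it is not topological.

Let $U_0$ be the span of $a_4,\dots,a_i$, and define
\[
\tau=\sum_{U\in\cS_3}\rho_{U\oplus U_0}\colon\Witt(F)\to\F_2.
\]
Each $U\oplus U_0$ is isotropic of dimension $i$, so $\tau$ vanishes on $I^{i+1}(F)$. By Lemma \ref{lemma: residues} and \eqref{equation: ruling in rank three}, we have $\tau(w(R))=(R,P)$ for all $R$, where
\[
P=(1+q_3)\prod_{j=4}^i(1+y_j).
\]
This function has degree $i-1$, so $\tau$ vanishes on $w(\fa^i)$. On the other hand, $\partial_{b_4}\cdots\partial_{b_i}P=1+q_3$, and therefore
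\[
\tau(w(\Psi_i))=(\Psi,1+q_3)=\sum_{j=1}^g(\partial_{a_j}\partial_{b_j}q_3)(0)=1+1+1=1.
\]
Hence $w(\Psi_i)\notin w(\fa^i)+I^{i+1}(F)$. We conclude using Theorem \ref{theorem: milnor} and Lemma \ref{lemma: topological classes}.
\end{proof}

\subsection{Dimensions}

\begin{theorem}\label{theorem: dimensions}
For $0\leq i\leq g$, the image of $c^i$ has dimension $\binom{2g}{i}-\binom{2g}{i-2}$, and these numbers add up to $\binom{2g+1}{g}$. Moreover,
\[
\sum_{i=0}^g\dim\HH^i_{\nr}(A)\ \geq\ \sum_{s\geq0}\binom{2g+1}{g-3s}\ \geq\ \frac{4^g}{3}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lemma: topological classes}, the image of $c^i$ is that of $e_i\circ w\colon\fa^i/\fa^{i+1}\to\HH^i(F)$. By Lemma \ref{lemma: annihilation}, the kernel of this map is orthogonal to the image of $\cR_i$ in the dual space $\Pol_i/\Pol_{i-1}$. Part 1 of Proposition \ref{proposition: counting} now shows that $c^i$ has rank at least $\binom{2g}{i}-\binom{2g}{i-2}$.

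For the opposite inequality we use that $H=\varprojlim_m\HH^i(F,\Z/2^m)$ is torsion-free, a standard consequence of Theorem \ref{theorem: milnor} (compare \cite[\S3]{CTV}). Indeed, the maps $\HH^{i-1}(F,\Z/2^{m+1})\to\HH^{i-1}(F,\Z/2)$ are surjective, so the maps $\HH^i(F,\Z/2^m)\to\HH^i(F,\Z/2^{m+1})$ are injective. If $(\gamma_m)\in H$ is killed by $2$, then $\gamma_m$ maps to $2\gamma_{m+1}=0$, so $\gamma_m=0$ for all $m$.

It follows that the image of $\HH^i(A,\Z_2)$ in $H$ is a free $\Z_2$-module. The class $[\Theta]$ vanishes at the generic point. Being a nondegenerate alternating form, it defines by cup product an injection $\HH^{i-2}(A,\Q_2)\to\HH^i(A,\Q_2)$. So this free module has rank at most $\binom{2g}{i}-\binom{2g}{i-2}$. It surjects onto the image of $c^i$, because $\HH^i(A,\Z_2)\to\HH^i(A)$ is surjective. This proves the first claim, and the sum over $i$ telescopes to $\binom{2g}{g}+\binom{2g}{g-1}=\binom{2g+1}{g}$.

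Now let $\mathcal W=w(\F_2[V])$. By Lemma \ref{lemma: annihilation} the kernel of $w$ is orthogonal to $\cR_g$, so $\dim\mathcal W\geq\dim\cR_g$. Filter $\mathcal W$ by the subspaces $\mathcal W\cap I^i(F)$, which are zero for $i>g$. By Theorem \ref{theorem: milnor} and Lemma \ref{lemma: unramified invariants}, the $i$-th graded piece injects into $\HH^i_{\nr}(A)$. Hence $\sum_i\dim\HH^i_{\nr}(A)\geq\dim\cR_g$, and we apply Part 2 of Proposition \ref{proposition: counting}. The last inequality holds because the numbers $\binom{2g+1}{g-j}$ with $j\geq0$ are nonincreasing and have sum $4^g$.
\end{proof}

\subsection{The class of the theta form}

\begin{theorem}\label{theorem: theta}
Let $\Theta$ be an even theta divisor on $A$.
\begin{enumerate}
\item The form $\pi_\Theta$ is anisotropic, and $e_\Theta\neq0$.
\item If $g\geq3$, then $e_\Theta$ is not topological.
\item If $g\geq4$, then $\pi_\Theta$ is not Witt equivalent to an orthogonal sum of unramified forms of rank one.
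\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cS$ be a ruling of $q=q_\Theta$, which exists by Lemma \ref{lemma: q split}. By Proposition \ref{proposition: residues of theta form}, we have $\rho_L(\pi_\Theta)=1$ for every $L\in\cS$. In particular $\pi_\Theta$ is not hyperbolic, so it is anisotropic. Since $I^{g+1}(F)=0$, the map $e_g$ is injective on $I^g(F)$, and Part 1 follows.

Suppose that $g\geq3$ and that $\pi_\Theta=w(R)$ in $\Witt(F)$ for some $R\in\F_2[V]$. As $\cS$ has odd cardinality, Lemmas \ref{lemma: residues} and \ref{lemma: ruling} give
\begin{equation}\label{equation: final pairing}
(R,1+q)=\sum_{L\in\cS}(R,\one_L)=\sum_{L\in\cS}\rho_L(\pi_\Theta)=1.
\end{equation}

If $e_\Theta$ were topological, then by Lemma \ref{lemma: topological classes} and the injectivity of $e_g$ we could find such an $R$ in $\fa^g$. But $\fa^g$ annihilates $\Pol_2$ when $g\geq3$, which contradicts \eqref{equation: final pairing}. This proves Part 2.

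Finally, let $g\geq4$. By Lemma \ref{lemma: topological classes}, Part 3 says that no such $R$ exists at all. If it did, then $w(R)\in I^g(F)\subset I^4(F)$, so $R$ would annihilate $\cR_3$ by Lemma \ref{lemma: annihilation}. But $1+q\in\cR_3$ by Lemma \ref{lemma: quadratic functions}, which again contradicts \eqref{equation: final pairing}.
\end{proof}

\end{document}
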